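\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\soft}{{\rm soft}}
\newcommand{\stiff}{{\rm stiff}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\Hlim}{\mathop{{\rm H}\mbox{-}{\rm lim}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\EssRan}{EssRan}

\begin{document}

\title{\sc Boundary spectrum and optimal rates of spectral convergence for high-contrast convolution type operators}
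\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spectrum of symmetric convolution type operators in an $\e$-periodic medium with contrast $\e^2$, under the hypotheses of Cherdantsev, Piatnitski and Vel\v{c}i\'c. We identify the limiting spectrum of the Dirichlet problem in every bounded Lipschitz domain. For a $C^1$ domain in dimension $d\ge2$ the spectra converge in the Hausdorff sense along the whole family $\e\to0$, and the boundary contribution is the same for all such domains. When the multiplicative part of the soft operator has connected essential range, the boundary spectrum fills every gap of that operator.

In the whole space we prove that the spectra converge at the rate $\e^{2/3}$, irrespective of the tail of the kernel, and that the endpoints of each gap converge at the rate $\e$. An example in every dimension shows that neither exponent can be improved.
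\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the spectrum of convolution type operators $\A_\e$ in a periodic medium made of a stiff and a soft component. Cherdantsev, Piatnitski and Vel\v{c}i\'c \cite{CPV} found the two-scale limit of these operators and showed that its spectrum can be strictly smaller than the limit of the spectra. We take up two questions that remain after their work: what the limit is in a general bounded domain, and how fast it is reached in the whole space.

For a bounded domain, \cite{CPV} gives a lower and an upper inclusion for the limiting spectrum. The limit itself is found there for a box with integer vertices along the sequence $\e=1/N$, and a description for general domains is regarded as apparently out of reach. We give such a description for all Lipschitz domains and all sequences. For $C^1$ domains in dimension $d\ge 2$ we prove that the Hausdorff limit exists without passing to a subsequence, and that the soft component contributes a set independent of the domain. For a natural class of media we compute this set: it is the convex hull of the spectrum of the soft operator, in every Lipschitz domain.

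In the whole space, the bound of \cite{CPV} for the distance between the spectrum and its limit on $[0,\Lambda]$ is $C(\Lambda)\max\{\overline h(\e),\e^{2/3}\}$. The function $\overline h$ depends on the tail of the kernel and may decay more slowly than any power. We remove this term and obtain a single constant for all $\Lambda\le c\e^{-2}$. One might expect the true rate to be $\e$, as it is for differential operators with isolated inclusions \cite{CKVZ,CKS}. We prove this for the endpoints of each gap of the limiting spectrum, but show that it is false for the spectrum as a whole. A conical point of the dispersion relation of the soft component can open a gap of width of order $\e^{2/3}$ inside the limiting spectrum.

Periodic homogenisation of convolution type operators with moderate contrast goes back to \cite{PZ}. Operator estimates were obtained in \cite{PSSZ} from the behaviour of the lowest Bloch band, which also plays a central role below. The description of high-contrast spectra by means of the function $\beta$ is due to Zhikov \cite{Zh}. The estimates in \cite{CPV} rest on the abstract scheme of \cite{CKS}. We keep their splitting of the quasimomenta at $|\theta|=\e^{2/3}$, but use Schur complements and never expand the lowest band.

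Boundary layer spectra of moderate-contrast differential operators were studied by Allaire and Conca \cite{AC}. Castro and Zuazua \cite{CZ} observed that they can fill the gaps when all values of $\e$ are admitted. For quasiperiodic differential operators in $C^2$ domains, the recent paper \cite{CDGTW} proves that the boundary spectrum is contained in a union of half-space spectra. Gap filling by an irrational cut is known for planar Schr\"odinger operators \cite{Go}; see also \cite{HK,GGV}. Our proof of gap filling is of a different kind and is modelled on triangular factorisation along a chain of projections \cite{GK}. The passage from expanding domains to their local limits follows the method of limit operators \cite{RRS}.

\medskip
\noindent{\bf Structure of the paper}

\smallskip
Section \ref{s2} contains the setting, the facts that we import from \cite{CPV}, and the main results. Bounded domains are treated in Section \ref{s3} and the whole space in Section \ref{s4}. The examples showing sharpness are in Section \ref{s5}. Appendix \ref{app} collects the required properties of the stiff component.

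\section{Problem setting and main results}\label{s2}

Let $Y=[0,1)^d$ and $Y^*=[-\pi,\pi]^d$. The components $Y^\#_\stiff$ and $Y^\#_\soft$ are non-empty, disjoint, open, $\Z^d$-periodic sets whose union has full measure. Their intersections with $Y$ are $Y_\stiff$ and $Y_\soft$, and their characteristic functions are $\one_\stiff$ and $\one_\soft$. Functions on $Y$ are extended periodically, and $L^2(E)$ is regarded as a subspace by extension by zero. The ball of radius $r$ centred at $x$ is $B_r(x)$, and $B_r=B_r(0)$. The following hypotheses are those of \cite{CPV}.

\begin{assumption}\label{as1}
The kernel $a\ge0$ is even, $\int a(\xi)(1+|\xi|^2)\,d\xi<\infty$, and $a\ge c_a>0$ on $B_{r_a}$. The functions $\Lambda_0(x,y)$ and $p(x,y)$ are symmetric and periodic in each variable. On $Y^\#_\stiff\times Y^\#_\stiff$ one has $p=0$ and $0<\alpha_1<\Lambda_0<\alpha_2$. Elsewhere $\Lambda_0=0$ and $\alpha_1<p<\alpha_2$.
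\end{assumption}

\begin{assumption}\label{as2}
There are $r_0,r_1,\kappa_0,\overline N>0$ with $2r_0+r_1\le r_a$ such that $|Y^\#_\stiff\cap B_{r_0}(x)|\ge\kappa_0$ for $x\in Y^\#_\stiff$, and any two points of $Y^\#_\stiff\cap[-1,1]^d$ are joined by a chain of at most $\overline N$ points of $Y^\#_\stiff$ with steps of length at most $r_1$.
\end{assumption}

Let $S$ be $\R^d$ or a bounded Lipschitz domain. For $u\in L^2(S)$ and $x\in S$ put
\[
\A_\e u(x)=\frac2{\e^{d+2}}\int_{\R^d}a\Big(\frac{x-y}\e\Big)(\Lambda_0+\e^2p)\Big(\frac x\e,\frac y\e\Big)(u(x)-u(y))\,dy .
\]
After a dilation, $\A_\e$ becomes the compression of $\e^{-2}K+P$ to $L^2(S/\e)$, where
\[
Pu(x)=2\int_{\R^d}a(x-y)p(x,y)(u(x)-u(y))\,dy
\]
and $K$ is defined in the same way with $\Lambda_0$ in place of $p$. Both operators are non-negative, $P\le M:=4\alpha_2\|a\|_{L^1}$, and $K$ vanishes on $L^2(Y^\#_\soft)$.

The \emph{soft operator} $\B$, denoted by $\A_\soft$ in \cite{CPV}, is the compression of $P$ to $L^2(Y^\#_\soft)$. Thus $\B=m-T$, where for $x\in Y^\#_\soft$
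\[
m(x)=2\int_{\R^d}a(x-y)p(x,y)\,dy,\qquad Tz(x)=2\int_{Y^\#_\soft}a(x-y)p(x,y)z(y)\,dy .
\]
We write $\sigma_-,\sigma_+$ for the extreme points of $\Sp\B$, and $m_-,m_+$ for those of the essential range $\EssRan m$.

The Gelfand transform $\hat u(\theta,y)=(2\pi)^{-d/2}\sum_{n\in\Z^d}u(y+n)\rme^{-\rmi\theta\cdot(y+n)}$ decomposes $P$ into the operators
\[
P_\theta u(x)=2\int_{\R^d}a(\xi)p(x,x+\xi)\big(u(x)-\rme^{\rmi\theta\cdot\xi}u(x+\xi)\big)\,d\xi,\qquad\theta\in Y^*,
\]
on $L^2(Y)$, and likewise $K$ into $K_\theta$ and $\B$ into $\B_\theta$. These families are of class $C^2$ in the operator norm. We put $\A_\e^\theta=\e^{-2}K_\theta+P_\theta$. Then $\Sp\B=\bigcup_\theta\Sp\B_\theta$, and $\Sp\A_\e=\bigcup_\theta\Sp\A_\e^\theta$ if $S=\R^d$.

For sets $E_\e\subset\R$, the closed sets $\limsup E_\e$ and $\liminf E_\e$ consist of those $\la$ for which $\dist(\la,E_\e)\to0$ along some subsequence, respectively along the whole family. The first is the set denoted by $\lim E_\e$ in \cite{CPV}. When the two coincide we write $\Hlim E_\e$. The constants $c,C>0$ never depend on $\e$ or $\theta$.

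\subsection{The two-scale limit operator}

For real $\la\notin\Sp\B_0$ set
\[
b_\la=(\B_0-\la)^{-1}\one_\soft,\qquad\beta(\la)=\la+\la^2\int_Yb_\la\,dy .
\]
Let $\A_{\rm hom}=-\nabla\cdot A^{\rm hom}\nabla$ be the Dirichlet operator in $S$ with the positive definite matrix
\[
A^{\rm hom}\eta\cdot\eta=\min_{\chi\in L^2(Y)}\int_Y\int_{\R^d}a(\xi)\Lambda_0(y,y+\xi)\big|\xi\cdot\eta+\chi(y+\xi)-\chi(y)\big|^2d\xi\,dy,
\]
and put $\M=\{\la:\beta(\la)\in\Sp\A_{\rm hom}\}$. The two-scale operator $\A$ acts in $L^2(S)+L^2(S\times Y_\soft)$. Its quadratic form at $u+z$, $u\in H^1_0(S)$, is
$\int_S\big[A^{\rm hom}\nabla u\cdot\nabla\bar u+(\B_0z(x,\cdot),z(x,\cdot))\big]dx$.
Let $\mathcal P$ be the orthogonal projection of $L^2(S\times Y)$ onto this space. The only result of \cite{CPV} used in our proofs is the following.

\begin{theorem}[{\cite[Theorems 2.5, 2.9 and Remark 2.6]{CPV}}]\label{known}
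If a bounded sequence $f_\e\in L^2(S)$ converges weakly two-scale to $f$, then $(\A_\e+1)^{-1}f_\e$ converges weakly two-scale to $(\A+1)^{-1}\mathcal Pf$. Moreover,
$\Sp\A=\M\cup\Sp\B_0\subset\liminf_{\e\to0}\Sp\A_\e$.
\end{theorem}

\subsection{Spectral convergence in a bounded domain}

For measurable $\Omega\subset\R^d$ define
\[
\B^\Omega=m-\one_\Omega T\one_\Omega\quad\text{on }L^2(Y^\#_\soft).
\]
This is the direct sum of the compression of $\B$ to $\Omega$ and of multiplication by $m$ outside $\Omega$. We write $\Omega_j\to\Omega$ if $\one_{\Omega_j}\to\one_\Omega$ in $L^1_{\rm loc}$.

\begin{theorem}\label{tA}
Let $S$ be a bounded Lipschitz domain, and let $\e\to0$ through an arbitrary set $E\subset(0,1)$. Denote by $\mathfrak T$ the family of all limits of sequences $S/\e_j-n_j$ with $\e_j\in E$, $\e_j\to0$ and $n_j\in\Z^d$. Then
\[
\limsup_{E\ni\e\to0}\Sp\A_\e=\M\cup\overline{\bigcup_{\Omega\in\mathfrak T}\Sp\B^\Omega}.
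\]
\end{theorem}

For a box with integer vertices and $\e=1/N$, the family $\mathfrak T$ consists of the integer translates of the orthants and their limits. This is the case treated in \cite[Theorem 2.12]{CPV}. In the next two theorems $\e$ runs through all positive values. For a unit vector $\nu$ and $s\in\R$, let $\B^{\nu,s}$ be the operator $\B^\Omega$ for the half-space $H_{\nu,s}=\{x:x\cdot\nu<s\}$, and put
\[
\Sigma_\nu=\overline{\bigcup_{s\in\R}\Sp\B^{\nu,s}},\qquad\Sigma=\overline{\bigcup_{|\nu|=1}\Sigma_\nu}.
\]

\begin{theorem}\label{tB}
Let $d\ge2$ and let $S$ be a bounded $C^1$ domain. Then
\[
\Hlim_{\e\to0}\Sp\A_\e=\M\cup\Sigma .
\]
\end{theorem}

No curvature assumption is made, and $\Sigma$ does not depend on $S$. We call a unit vector \emph{rational} if it is proportional to an integer vector. By the \emph{normals} of a Lipschitz domain we mean the outward unit normals at the points where $\partial S$ is differentiable.

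\begin{theorem}\label{tC}
Suppose that $\EssRan m$ is connected. Then for every $d\ge1$ and every bounded Lipschitz domain
\begin{equation}\label{hull}
\limsup_{\e\to0}\Sp\A_\e=\M\cup[\sigma_-,\sigma_+].
\end{equation}
This is a Hausdorff limit, except possibly when the normals of $S$ form a finite set of rational vectors.
\end{theorem}

The hypothesis on $m$ holds if $p$ is constant outside $Y^\#_\stiff\times Y^\#_\stiff$. It also holds if $p$ agrees there with a continuous function and $Y^\#_\soft/\Z^d$ is connected. Section \ref{s52} shows that neither this hypothesis nor the exception can be omitted. These three theorems are qualitative; we do not obtain a rate in bounded domains.

\subsection{Norm resolvent and spectral bounds for $S=\R^d$}

Put $\G=\{\la:\beta(\la)\ge0\}\cup\Sp\B$, which is a closed set, and
\[
d_{H,[0,\Lambda]}(E_1,E_2)=\max\Big\{\sup_{\la\in E_1\cap[0,\Lambda]}\dist(\la,E_2),\ \sup_{\la\in E_2\cap[0,\Lambda]}\dist(\la,E_1)\Big\}.
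\]

\begin{theorem}\label{tD}
There are $c,C>0$ such that, for all sufficiently small $\e$,
\[
d_{H,[0,c\e^{-2}]}(\Sp\A_\e,\G)\le C\e^{2/3}.
\]
The conclusion remains true if $a$ has only a finite first moment.
\end{theorem}

The length of the interval is of the largest possible order, because $\|\A_\e\|\le C\e^{-2}$. Let $\varkappa(\theta)$ be the bottom of the spectrum of $K_\theta$ on $L^2(Y_\stiff)$.

\begin{theorem}\label{tE}
{\rm(a)} Let $\la\in\R\setminus\G$. For small $\e$ one has $\la\notin\Sp\A_\e$ and, uniformly in $\theta\in Y^*$,
\begin{equation}\label{res}
\bigg\|(\A_\e^\theta-\la)^{-1}-(\B_\theta-\la)^{-1}\one_\soft-\frac{(\,\cdot\,,1+\la b_\la)\,(1+\la b_\la)}{\e^{-2}|Y_\stiff|\varkappa(\theta)-\beta(\la)}\bigg\|_{L^2(Y)\to L^2(Y)}\le C(\la)\,\e .
\end{equation}
{\rm(b)} Let $(\la_-,\la_+)$ be a bounded gap of $\G$. For small $\e$ the spectrum of $\A_\e$ has a gap $(\la_-^\e,\la_+^\e)$ with $|\la_\pm^\e-\la_\pm|\le C\e$, where $C$ depends on the gap.
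\end{theorem}

The resolvent estimate in \cite[Theorem 2.13]{CPV} has error $\overline h(\e)$. The gain in \eqref{res} comes from keeping $|Y_\stiff|\varkappa(\theta)$ in the approximation, where \cite{CPV} has $A^{\rm hom}\theta\cdot\theta$.

\begin{theorem}\label{tF}
For every $d\ge1$ there is a medium satisfying Assumptions \ref{as1} and \ref{as2}, with $a=\one_{B_{3/10}}$, that has the following properties.

{\rm(a)} There are $\mu,\tau_0>0$ such that, whenever $0<\tau_1<\tau_2<\tau_0$ and $\e$ is small enough, the interval $[\mu-\tau_2\e^{2/3},\mu-\tau_1\e^{2/3}]$ lies in $\G$ and does not meet $\Sp\A_\e$.

{\rm(b)} For one of the gaps of $\G$ one has $\la_-^\e\le\la_--c\e$ for all small $\e$.

Hence the exponents in Theorem \ref{tD} and Theorem \ref{tE}{\rm(b)} are optimal.
\end{theorem}

\section{The limiting spectrum in a bounded domain}\label{s3}

\subsection{Truncations of the soft operator}

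For bounded $Q$ the operator $T\one_Q$ is compact. Indeed, it is Hilbert--Schmidt if $a$ is bounded and compactly supported, and by the Schur test it depends continuously on $a\in L^1$. Part (b) of the next lemma is a version of \cite[Propositions 5.3 and 5.4]{CPV}.

\begin{lemma}\label{trunc}
{\rm(a)} $\EssRan m\subset\Sp\B^\Omega\subset[\sigma_-,\sigma_+]$. If $\Omega$ contains a cell $n+Y$, then $\B^\Omega$ and the compression of $\B$ to $\Omega$ have the same spectrum.

{\rm(b)} If $\la\in\Sp\B^\Omega$ and $L\in\mathbf N$, there is a unit vector $z$, supported in a cube $n+[-L,L]^d$ with $n\in\Z^d$, such that $\|(\B^\Omega-\la)z\|\le C/L$. The constant is independent of $\Omega$, $\la$ and $L$.

{\rm(c)} If $\Omega_j\to\Omega$, then $\|(\B^{\Omega_j}-\B^\Omega)\one_Q\|\to0$ for bounded $Q$, and $\Sp\B^\Omega\subset\liminf\Sp\B^{\Omega_j}$.
\end{lemma}

\begin{proof}
(a) For $\la\in\EssRan m$, every cell supports an orthonormal sequence $z_j$ with $(m-\la)z_j\to0$. By compactness $T\one_\Omega z_j\to0$. This proves the first inclusion and the last assertion. In particular $\EssRan m\subset\Sp\B$. The second inclusion follows, since compression does not enlarge the numerical range.

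(b) Take a real $\eta\in C_0^\infty((-1,1)^d)$ with $\sum_{n}\eta(x-n)^2=1$, and put $\eta_n(x)=\eta(x/L-n)$. Then $\sum_n|\eta_n(x)-\eta_n(y)|^2\le CL^{-2}|x-y|^2$, so the Cauchy--Schwarz inequality gives
\[
\sum_n\|[\B^\Omega,\eta_n]u\|^2\le\frac C{L^2}\iint a(x-y)|x-y|^2|u(y)|^2dx\,dy\le\frac C{L^2}\|u\|^2 .
\]
Choose $u\ne0$ with $\|(\B^\Omega-\la)u\|\le\|u\|/L$. Then $\sum_n\|(\B^\Omega-\la)\eta_nu\|^2\le CL^{-2}\sum_n\|\eta_nu\|^2$, and one of the non-zero functions $\eta_nu$ serves after normalisation.

(c) We have
\[
(\B^{\Omega_j}-\B^\Omega)\one_Q=(\one_\Omega-\one_{\Omega_j})\,T\one_Q\,\one_\Omega+\one_{\Omega_j}\,T\one_Q\,(\one_\Omega-\one_{\Omega_j}).
\]
Both terms tend to zero in norm, because $T\one_Q$ is compact and $\one_{\Omega_j}\to\one_\Omega$ strongly. The spectral inclusion now follows from (b).
\end{proof}

The next proposition shows that the whole spectrum of the truncated soft operator is seen by $\A_\e$, whatever the shape of the boundary.

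\begin{proposition}\label{modul}
For small $\e$ and all $\la\in\Sp\B^{S/\e}$ one has $\dist(\la,\Sp\A_\e)\le C\e^{1/3}$.
\end{proposition}

\begin{proof}
Put $\Omega=S/\e$ and $\delta=\e^{1/3}$. By Lemma \ref{trunc}(a) there is a unit vector $z\in L^2(\Omega\cap Y^\#_\soft)$ with $\|(\B^\Omega-\la)z\|\le\delta$. Let $f=\one_\Omega\one_\stiff Pz$ and $w_t(x)=\rme^{\rmi tx_1}$, $0<t<\delta$. Since $\|[P,w_t]\|\le Ct$,
\begin{equation}\label{m1}
\one_\Omega(P-\la)w_tz=w_tf+O(\delta).
\end{equation}
Let $v_t\in L^2(\Omega\cap Y^\#_\stiff)$ solve $\one_\Omega(\e^{-2}K+1)v_t=-w_tf$. Testing with $v_t$ and using the Cauchy--Schwarz inequality for the form of $\e^{-2}K+1$, we get
\[
\|v_t\|^2\le\big((\e^{-2}K+1)v_t,v_t\big)\le\big((\e^{-2}K+1)^{-1}w_tf,w_tf\big),
\]
where the inverse is taken in the whole space. Multiplication by $w_t$ shifts the quasimomentum, so Lemma \ref{stiff} yields
\[
\|v_t\|^2\le\int_{Y^*}\frac{\|\hat f(\theta,\cdot)\|^2\,d\theta}{1+c\e^{-2}\dist(\theta_1+t,2\pi\Z)^2}.
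\]
The mean of the right-hand side over $t\in(0,\delta)$ is at most $C\e/\delta=C\delta^2$. Fix $t$ with $\|v_t\|\le C\delta$ and put $u=w_tz+v_t$. Then $\|u\|\ge1$. Since $Kw_tz=0$, \eqref{m1} gives
\[
\one_\Omega(\e^{-2}K+P-\la)u=\one_\Omega(P-\la-1)v_t+O(\delta)=O(\delta).\qedhere
\]
\end{proof}

\begin{proposition}\label{equiv}
As $\e\to0$ through any set,
\[
\limsup\Sp\A_\e=\M\cup\limsup\Sp\B^{S/\e},\qquad\liminf\Sp\A_\e\supset\M\cup\liminf\Sp\B^{S/\e}.
\]
\end{proposition}

\begin{proof}
Both inclusions $\supset$ follow from Theorem \ref{known} and Proposition \ref{modul}. The remaining inclusion is \cite[Theorem 2.11]{CPV} along an arbitrary sequence, and we include a proof.

Suppose that $\la\notin\limsup\Sp\B^{S/\e}$ and that $(\A_\e-\la)u_\e\to0$ along a sequence, with $\|u_\e\|=1$. Write $u_\e=z_\e+v_\e$ for the splitting into soft and stiff parts. The equation on the soft component gives $\|z_\e\|\le C\|v_\e\|+o(1)$, hence $\|v_\e\|\ge c$.

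Let $\bar v_\e$ be equal on each cell $\e(n+Y)$ to the mean of $u_\e$ over $\e(n+Y_\stiff)$. The energies $(\A_\e u_\e,u_\e)$ are bounded. Summing Lemma \ref{poinc} over the cells and rescaling, we obtain
\[
\|v_\e-\one_\stiff(\cdot/\e)\bar v_\e\|+\sum_{i=1}^d\|\bar v_\e(\cdot+\e e_i)-\bar v_\e\|\le C\e .
\]
Thus $\|\bar v_\e(\cdot+h)-\bar v_\e\|\le C(|h|+\e)$. By the Kolmogorov--Riesz theorem a subsequence of $\bar v_\e$ converges in $L^2$ to some $v\ne0$. Along a further subsequence $u_\e$ has a weak two-scale limit $u$. It equals $v(x)$ for $y\in Y_\stiff$, so $u\neq0$.

Theorem \ref{known}, applied to $(\A_\e+1)u_\e=(\la+1)u_\e+o(1)$, gives $u=(\la+1)(\A+1)^{-1}\mathcal Pu$. Hence $\la\in\Sp\A=\M\cup\Sp\B_0$. Suitable integer translates of $S/\e$ converge to $\R^d$, so $\Sp\B_0\subset\Sp\B\subset\liminf\Sp\B^{S/\e}$ by Lemma \ref{trunc}(c). Therefore $\la\in\M$.
\end{proof}

\subsection{Proof of Theorem \ref{tA}}

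By Proposition \ref{equiv} it suffices to show that $\limsup\Sp\B^{S/\e}$ is the closure of $\bigcup_{\Omega\in\mathfrak T}\Sp\B^\Omega$. Integer translations of $\Omega$ do not change $\Sp\B^\Omega$, so one inclusion is Lemma \ref{trunc}(c).

Conversely, let $\la_j\in\Sp\B^{S/\e_j}$ and $\la_j\to\la$. Fix $L$. By Lemma \ref{trunc}(b) there are $n_j\in\Z^d$ and unit vectors $z_j$ supported in $[-L,L]^d$ such that $\|(\B^{\Omega_j}-\la_j)z_j\|\le C/L$, where $\Omega_j=S/\e_j-n_j$. Since $S$ is Lipschitz, the perimeters of $\Omega_j$ in any fixed ball are bounded. A subsequence therefore converges to some $\Omega\in\mathfrak T$. Lemma \ref{trunc}(c) gives $\dist(\la,\Sp\B^\Omega)\le C/L$, and $L$ is arbitrary.\qed

\subsection{Half-spaces and the proof of Theorem \ref{tB}}

Let $\omega(h)$ be the supremum of $\|T\one_D\|$ over all slabs $D$ of width at most $h$. By the Schur test, $\|T\one_D\|^2\le C\sup_x\int_Da(x-y)\,dy$. Since $a\in L^1$, it follows that $\omega(h)\to0$ as $h\to0$. We have $\|\B^{\nu,s}-\B^{\nu,s'}\|\le2\omega(|s-s'|)$, and $\B^{\nu,s+\nu\cdot n}$ is unitarily equivalent to $\B^{\nu,s}$ for $n\in\Z^d$. Hence the Hausdorff distance between the spectra satisfies
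\begin{equation}\label{phase}
d_H(\Sp\B^{\nu,s},\Sp\B^{\nu,s'})\le2\omega(h)\quad\text{if }\dist(s-s',\nu\cdot\Z^d)<h .
\end{equation}
If $\nu=n/|n|$ with $n\in\Z^d$ primitive, then $\nu\cdot\Z^d=\ell(\nu)\Z$ with $\ell(\nu):=1/|n|$. If $\nu$ is not rational, then $\nu\cdot\Z^d$ is dense and we set $\ell(\nu)=0$.

\begin{lemma}\label{normal}
Let $\nu$ be the normal of $S$ at $x_0\in\partial S$, and let $\la\in\Sigma_\nu$.

{\rm(a)} $\limsup_{\e\to0}\dist(\la,\Sp\B^{S/\e})\le2\omega(h)$ for every $h>\ell(\nu)$.

{\rm(b)} If $x_0\cdot\nu\ne0$, then $\la\in\limsup_{\e\to0}\Sp\B^{S/\e}$.
\end{lemma}

\begin{proof}
We may assume that $\la\in\Sp\B^{\nu,s}$ for some $s$. Given $\e_j\to0$, choose $n_j\in\Z^d$ with $y_j=x_0/\e_j-n_j\in Y$. Along a subsequence $y_j\to y$, and
\[
S/\e_j-n_j=(S-x_0)/\e_j+y_j\to H_{\nu,s'},\qquad s'=y\cdot\nu .
\]
Along this subsequence $\Sp\B^{\nu,s'}\subset\liminf\Sp\B^{S/\e_j}$. The sequence $\e_j$ was arbitrary, so \eqref{phase} proves (a). For (b), choose $\e_j\to0$ with $x_0\cdot\nu/\e_j\in s+\nu\cdot\Z^d$. Then $s'-s$ lies in the closure of $\nu\cdot\Z^d$, and $\Sp\B^{\nu,s'}=\Sp\B^{\nu,s}$ by \eqref{phase}.
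\end{proof}

Now let $S$ be of class $C^1$ and $d\ge2$. The local graphs of $\partial S$ are uniformly differentiable, so every element of $\mathfrak T$ is $\emptyset$, $\R^d$ or a half-space. Letting $s\to\mp\infty$ in Lemma \ref{trunc}(c), we see that $\Sp\B^\emptyset$ and $\Sp\B$ lie in $\Sigma$. Theorem \ref{tA} therefore gives $\limsup\Sp\A_\e\subset\M\cup\Sigma$.

Every unit vector $\nu$ is a normal of $S$, namely at a point where $x\cdot\nu$ is maximal on $\overline S$. By Lemma \ref{normal}(a), the closed set $\mathcal S=\liminf\Sp\B^{S/\e}$ contains $\Sigma_\nu$ for every irrational $\nu$. Since $d\ge2$, an arbitrary $\nu$ is a limit of irrational unit vectors $\nu_j$. Then $H_{\nu_j,s}\to H_{\nu,s}$, and Lemma \ref{trunc}(c) gives
\[
\Sp\B^{\nu,s}\subset\liminf_j\Sp\B^{\nu_j,s}\subset\mathcal S .
\]
Thus $\Sigma\subset\mathcal S$, and Proposition \ref{equiv} completes the proof of Theorem \ref{tB}.\qed

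\subsection{Gap filling and the proof of Theorem \ref{tC}}

\begin{proposition}\label{fill}
For every unit vector $\nu$ one has $[\sigma_-,m_-]\cup\EssRan m\cup[m_+,\sigma_+]\subset\Sigma_\nu$.
\end{proposition}

\begin{proof}
The middle set is covered by Lemma \ref{trunc}(a). Let $\la<m_-$ and $\la\notin\Sigma_\nu$. We show that $Q:=\B-\la\ge0$. This gives $(\sigma_-,m_-]\subset\Sigma_\nu$, and $\Sigma_\nu$ is closed. The interval $[m_+,\sigma_+]$ is treated in the same way with $-Q$.

Let $\chi_s$ be the characteristic function of $H_{\nu,s}$, and let $Q_s$ be the compression of $Q$ to this half-space. Then $\|Q_s^{-1}\|\le R:=1/\dist(\la,\Sigma_\nu)$ for all $s$. Fix $h>0$ so small that
\[
\omega(h)\big(1+R\omega(h)\big)\le m_--\la .
\]
For $u\in L^2(Y^\#_\soft)$ with bounded support put $u_s=Q_s^{-1}\chi_sQu$. Then $u_s=u$ for large $s$, and $u_s\to0$ as $s\to-\infty$. It is therefore enough to prove that $(Qu_{s+h},u_{s+h})\ge(Qu_s,u_s)$ for every $s$.

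The difference $g=u_{s+h}-u_s$ satisfies $\chi_sQg=0$, so
\[
(Qu_{s+h},u_{s+h})=(Qu_s,u_s)+(Qg,g).
\]
Write $g=g'+g''$, where $g'=\chi_sg$ and $g''$ is supported in a slab of width $h$. The identity $\chi_sQg=0$ reads $Q_sg'=\chi_sTg''$, whence $\|g'\|\le R\omega(h)\|g''\|$. Consequently
\begin{align*}
(Qg,g)=(Qg,g'')&=((m-\la)g'',g'')-(g,Tg'')\\
&\ge\big[m_--\la-\omega(h)(1+R\omega(h))\big]\|g''\|^2\ge0 .\qedhere
\end{align*}
\end{proof}

Suppose now that $\EssRan m=[m_-,m_+]$. Proposition \ref{fill} and Lemma \ref{trunc}(a) give $\Sigma_\nu=[\sigma_-,\sigma_+]$ for every $\nu$, and $\Sp\B^{S/\e}\subset[\sigma_-,\sigma_+]$. Since $\int_{\partial S}x\cdot\nu=d|S|>0$, Lemma \ref{normal}(b) applies at some point of $\partial S$. Together with Proposition \ref{equiv}, this proves \eqref{hull}.

If the normals do not form a finite set of rational vectors, then the infimum of $\ell(\nu)$ over the normals is zero. Lemma \ref{normal}(a) then gives $[\sigma_-,\sigma_+]\subset\liminf\Sp\B^{S/\e}$. By Proposition \ref{equiv} the Hausdorff limit exists, and Theorem \ref{tC} is proved.\qed

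\section{Convergence rates in the whole space}\label{s4}

\subsection{Reduction to a rank one family}

\begin{lemma}\label{schur}
Let $X=\left(\begin{smallmatrix}X_V&J\\J^*&X_W\end{smallmatrix}\right)$ be bounded and self-adjoint on $V\oplus W$, with $\|J\|\le M$ and $X_W\ge R\ge2\Lambda>0$. Then $d_{H,[0,\Lambda]}(\Sp X,\Sp X_V)\le2M^2/R$.
\end{lemma}

\begin{proof}
Let $\la\in[0,\Lambda]$, so that $\|(X_W-\la)^{-1}\|\le2/R$. If $\la\in\Sp X$, then the Schur complement $X_V-\la-J(X_W-\la)^{-1}J^*$ is not invertible, and $\dist(\la,\Sp X_V)\le2M^2/R$. Conversely, for a unit vector $v\in V$ the vector $u=(v,-(X_W-\la)^{-1}J^*v)$ satisfies $\|u\|\ge1$ and $\|(X-\la)u\|\le\|(X_V-\la)v\|+2M^2/R$.
\end{proof}

Let $\phi_0=|Y_\stiff|^{-1/2}\one_\stiff$. The number $\theta_0$ and the ground states $\phi_\theta$ of $K_\theta$ are introduced in Lemma \ref{stiff}. Since $P_0$ annihilates constants,
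\begin{equation}\label{q}
q:=\one_\soft P_0\phi_0=-|Y_\stiff|^{-1/2}\B_0\one_\soft,\qquad(P_0\phi_0,\phi_0)=|Y_\stiff|^{-1}(\B_0\one_\soft,\one_\soft).
\end{equation}
For $t\ge0$ let $\LL(t)$ be the compression of $P_0+t(\cdot,\phi_0)\phi_0$ to $L^2(Y_\soft)\oplus\C\phi_0$. We use \eqref{q}, the spectral theorem for $\B_0$, and the identity $s-s^2/(s-\la)=-\la-\la^2/(s-\la)$. They show that for $\la\notin\Sp\B_0$ the Schur complement of $\B_0-\la$ in $\LL(t)-\la$ equals
\begin{equation}\label{beta}
t+(P_0\phi_0,\phi_0)-\la-\big((\B_0-\la)^{-1}q,q\big)=t-\frac{\beta(\la)}{|Y_\stiff|}.
\end{equation}
In particular,
\begin{equation}\label{G}
\G=\Sp\B\cup\bigcup_{t\ge0}\Sp\LL(t).
\end{equation}

Put $\Lambda=3M/|Y_\stiff|$. Lemma \ref{schur} with $V=L^2(Y_\soft)$ and Lemma \ref{stiff} give, for small $\e$,
\begin{equation}\label{far}
d_{H,[0,\Lambda]}(\Sp\A_\e^\theta,\Sp\B_\theta)\le C\e^2|\theta|^{-2}\qquad\text{if }|\theta|\ge\e^{2/3}.
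\end{equation}
For $|\theta|\le\e^{2/3}$ apply Lemma \ref{schur} on $[0,\Lambda+1]$ with $V=L^2(Y_\soft)\oplus\C\phi_\theta$. This space reduces $K_\theta$, so the off-diagonal block is bounded by $M$ and we may take $R=c\e^{-2}$. After identifying $\phi_\theta$ with $\phi_0$, the operator $X_V$ differs from $\LL(\e^{-2}\varkappa(\theta))$ by $O(|\theta|)$ in norm, because the large term is the same in both. Hence
\begin{equation}\label{near}
d_{H,[0,\Lambda]}\big(\Sp\A_\e^\theta,\Sp\LL(\e^{-2}\varkappa(\theta))\big)\le C\e^{2/3}\qquad\text{if }|\theta|\le\e^{2/3}.
\end{equation}

\subsection{Proof of Theorem \ref{tD}}

\noindent{\bf Step 1.} By \eqref{G}, \eqref{far} and \eqref{near}, every point of $\Sp\A_\e\cap[0,\Lambda]$ is within $C\e^{2/3}$ of $\G$.

\medskip
\noindent{\bf Step 2.} Let $\la\in\Sp\B_\theta$. Choose $\theta'\in Y^*$ with $|\theta'|\ge\e^{2/3}$ and $|\theta-\theta'|\le\e^{2/3}$. Lipschitz continuity of $\B_\theta$ and \eqref{far} give $\dist(\la,\Sp\A_\e)\le C\e^{2/3}$.

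Next let $\la\in[0,\Lambda]$ and $t=\beta(\la)/|Y_\stiff|\ge0$, so that $\la\in\Sp\LL(t)$. On the ball $|\theta|\le\e^{2/3}$ the continuous function $\e^{-2}\varkappa(\theta)$ takes every value in $[0,c\e^{-2/3}]$. If $t$ is in this interval, then \eqref{near} applies for a suitable $\theta$. Otherwise
\[
c|Y_\stiff|\e^{-2/3}<\beta(\la)\le\Lambda+\frac{\Lambda^2}{\dist(\la,\Sp\B_0)},
\]
so $\la$ is within $C\e^{2/3}$ of $\Sp\B_0$, and the preceding paragraph applies. In both cases we have $\dist(\la,\Sp\A_\e)\le C\e^{2/3}$.

\medskip
\noindent{\bf Step 3.} For $\la\ge\Lambda$ we have $\beta(\la)\ge\la-\la^2|Y_\soft|/(\la-M)\ge0$, so $[\Lambda,\infty)\subset\G$. It remains to show that $[\Lambda,c\e^{-2}]\subset\Sp\A_\e$.

Let $r_\e$ be the largest $r\in[0,\theta_0]$ with $\varkappa(re_1)=2M\e^2$. For $\theta=re_1$, $r_\e\le r\le\theta_0$, and small $\e$, the simple eigenvalue $t=\e^{-2}\varkappa(\theta)$ of $\e^{-2}K_\theta$ on $L^2(Y)$ is at distance at least $2M$ from the rest of the spectrum. Since $0\le P_\theta\le M$, the operator $\A_\e^\theta$ has exactly one eigenvalue in $[t,t+M]$. It is isolated and depends continuously on $r$. It is at most $3M\le\Lambda$ for $r=r_\e$, and at least $c\e^{-2}$ for $r=\theta_0$. This proves the inclusion.

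We have used only the Lipschitz continuity of $K_\theta$ and $P_\theta$ and the bound $\varkappa(\theta)\ge c|\theta|^2$. For these a finite first moment is sufficient.\qed

\subsection{Proof of Theorem \ref{tE}}\label{s43}

(a) Put $G_\theta=(\B_\theta-\la)^{-1}\one_\soft$. On $L^2(Y_\stiff)$ define
\[
F_\theta=I-G_\theta P_\theta,\qquad Z_\theta=\one_\stiff(P_\theta-\la-P_\theta G_\theta P_\theta),\qquad X_\theta=\e^{-2}K_\theta+Z_\theta .
\]
Here $F_\theta$ takes values in $L^2(Y)$. The operators $G_\theta,F_\theta,Z_\theta$ are of class $C^2$ in $\theta$. If $X_\theta$ is invertible, block inversion gives
\begin{equation}\label{block}
R_\theta:=(\A_\e^\theta-\la)^{-1}=G_\theta+F_\theta X_\theta^{-1}F_\theta^* .
\end{equation}
By \eqref{q} and \eqref{beta},
\[
\psi:=F_0\phi_0=|Y_\stiff|^{-1/2}(1+\la b_\la),\qquad\gamma:=(Z_0\phi_0,\phi_0)=-\beta(\la)/|Y_\stiff|>0 .
\]
With $\Pi=(\cdot,\psi)\psi$ and $t=\e^{-2}\varkappa(\theta)$, the estimate \eqref{res} reads
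\begin{equation}\label{res2}
R_\theta=G_\theta+\frac\Pi{t+\gamma}+O(\e).
\end{equation}

Choose $\theta_*\in(0,\theta_0]$ such that $\gamma_\theta:=(Z_\theta\phi_\theta,\phi_\theta)\ge\gamma/2$ for $|\theta|\le\theta_*$. For $|\theta|>\theta_*$ we have $X_\theta\ge c\e^{-2}$ and $t\ge c\e^{-2}$, so \eqref{res2} is immediate. For $|\theta|\le\theta_*$, split $L^2(Y_\stiff)=\C\phi_\theta\oplus\phi_\theta^\perp$. The first diagonal block of $X_\theta$ is $t+\gamma_\theta\ge\gamma/2$, the second is at least $c\e^{-2}$, and the off-diagonal blocks are bounded. Thus $X_\theta$ is positive definite for small $\e$, and
\[
X_\theta^{-1}=\frac{(\cdot,\phi_\theta)\phi_\theta}{t+\gamma_\theta}+O(\e^2).
\]
Since $F_\theta\phi_\theta=\psi+O(|\theta|)$ and $\gamma_\theta=\gamma+O(|\theta|)$, we obtain \eqref{res2} from
\begin{equation}\label{amgm}
\frac{|\theta|}{t+\gamma}\le\frac{C|\theta|}{\e^{-2}|\theta|^2+1}\le C\e .
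\end{equation}

(b) Let $\la$ be the midpoint of the gap and $r_\pm=(\la_\pm-\la)^{-1}$, so that $r_-<0<r_+$. Let $r_-^\e$ and $r_+^\e$ be the extreme points of $\bigcup_\theta\Sp R_\theta$. It suffices to show that $r_\pm^\e=r_\pm+O(\e)$, for then $\la_\pm^\e=\la+1/r_\pm^\e$ are the required endpoints.

By block inversion, $(\LL(t)-\la)^{-1}$ extended by zero equals $G_0+\Pi/(t+\gamma)$. This operator lies between $G_0$ and $G_0+\Pi/\gamma$. Hence \eqref{G} gives
\[
r_-=\min_\theta\min\Sp G_\theta,\qquad r_+=\max\Big\{\max_\theta\max\Sp G_\theta,\ \max\Sp(G_0+\Pi/\gamma)\Big\}.
\]
Since $X_\theta>0$, we have $R_\theta\ge G_\theta$. Together with \eqref{res2} at $\theta=0$, this yields $r_-^\e\ge r_-$ and $r_+^\e\ge r_+-C\e$. Next, with $\rho=\gamma/(t+\gamma)\in(0,1]$,
\[
G_\theta+\frac\Pi{t+\gamma}=(1-\rho)G_\theta+\rho\Big(G_0+\frac\Pi\gamma\Big)+\rho(G_\theta-G_0)\le r_++C\rho|\theta| .
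\]
By \eqref{amgm} and \eqref{res2}, it follows that $r_+^\e\le r_++C\e$.

It remains to prove that $r_-^\e\le r_-+C\e$. By \eqref{res2}, $R_\theta\le G_\theta+C\e^2|\theta|^{-2}+C\e$. This is enough if the minimum defining $r_-$ is attained at some $\theta\ne0$. Otherwise, since $G_0$ commutes with complex conjugation, there is a real unit vector $z$ with $(G_0z,z)\le r_-+\e$. Conjugation turns $G_\theta$ into $G_{-\theta}$, so $(G_\theta z,z)$ is even in $\theta$. Therefore $(G_\theta z,z)\le r_-+\e+C|\theta|^2$, and we take $|\theta|=\e^{1/2}$.\qed

\section{Examples}\label{s5}

In this section $a=\one_{B_{3/10}}$ and $\Lambda_0=1$ on $Y^\#_\stiff\times Y^\#_\stiff$. The soft component is a union of balls of radius at most $1/50$ whose centres are at least $1/4$ apart. The stiff component is the complement of its closure. Every ball of radius $1/40$ then contains stiff points, so Assumption \ref{as2} holds with $r_0=r_1=1/10$.

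\subsection{A soft component with a conical point: proof of Theorem \ref{tF}}

We place the inclusions on the $d$-dimensional version of the Lieb lattice \cite{Li}.

\medskip
\noindent{\bf Step 1. The medium.}
The sites are the vertices $\mathcal V=\frac12\Z^d$ and the edge midpoints $\mathcal V+\frac14e_j$, $j=1,\dots,d$. Write $\zeta\sim\zeta'$ if $|\zeta-\zeta'|=1/4$. All other pairs of distinct sites are at least $\sqrt2/4$ apart. The inclusion $Q_\zeta$ is the ball centred at $\zeta$ of radius $1/50$ if $\zeta\in\mathcal V$ and $2(\zeta_1+\dots+\zeta_d)$ is even, and of radius $1/500$ otherwise. On $Q_\zeta\times Q_{\zeta'}$ we have $a(x-y)=1$ if $\zeta=\zeta'$ or $\zeta\sim\zeta'$, and $a(x-y)=0$ otherwise.

Put $p=\frac12(|Q_\zeta||Q_{\zeta'}|)^{-1/2}$ on $Q_\zeta\times Q_{\zeta'}$. Put $p(x,y)=p(y,x)=p_\zeta$ for $x\in Q_\zeta$ and $y\in Y^\#_\stiff$. Then $m$ is constant on each inclusion. For a sufficiently large $\mu$ we can choose periodic constants $p_\zeta>0$ so that $m\equiv\mu+1$.

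Let $U_\theta$ be multiplication by $\rme^{\rmi\theta\cdot(x-\zeta)}$ on each $Q_\zeta$, so that $U_\theta=I+O(|\theta|)$. Let $\mathcal F\subset L^2(Y_\soft)$ be the finite-dimensional space of periodic functions $\sum_\zeta z_\zeta|Q_\zeta|^{-1/2}\one_{Q_\zeta}$. The operator $\widetilde\B_\theta=U_\theta\B_\theta U_\theta^*$ equals $\mu+1$ on $\mathcal F^\perp$ and $\mu-N_\theta$ on $\mathcal F$, where
\[
(N_\theta z)_\zeta=\sum_{\zeta'\sim\zeta}\rme^{\rmi\theta\cdot(\zeta'-\zeta)}z_{\zeta'} .
\]
For $n\in\{0,1\}^d$ let $\mathcal F_n\cong\C^{1+d}$ consist of the vectors equal to $z_0\rme^{2\pi\rmi n\cdot\zeta}$ on $\mathcal V$ and to $z_j\rme^{2\pi\rmi n\cdot\zeta}$ on $\mathcal V+\frac14e_j$. Then $\mathcal F=\bigoplus_n\mathcal F_n$, and
\[
N_\theta|_{\mathcal F_n}=\begin{pmatrix}0&(g^n)^{T}\\g^n&0\end{pmatrix},\qquad g^n_j(\theta)=2\cos\frac{\theta_j+2\pi n_j}4 .
\]
The eigenvalues of this block are $\pm|g^n|$ and, if $d\ge2$, zero. For $n_*=(1,\dots,1)$ we have $g_j^{n_*}=-2\sin(\theta_j/4)$, so $|g^{n_*}|\ge c|\theta|$. For all other $n$ we have $|g^n|\ge\sqrt2$ on $Y^*$. As $|g^{n_*}|$ takes all values in $[0,\sqrt2]$, the interval $[\mu-\sqrt2,\mu]$ lies in $\Sp\B\subset\G$.

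The function $\one_\soft$ has coordinates $z_\zeta=|Q_\zeta|^{1/2}$. Up to a common positive factor, its components are
\begin{equation}\label{comp}
\Big(\tfrac12(10^{d/2}+1),1,\dots,1\Big)\in\mathcal F_0,\qquad\Big(\tfrac12(10^{d/2}-1),0,\dots,0\Big)\in\mathcal F_{n_*},
\end{equation}
and the others vanish. Let $E$ be the orthogonal projection onto $\ker(\B_0-\mu)=\ker N_0$, and let $\psi_*$ be the unit vector in the direction $(1,0,\dots,0)\in\mathcal F_{n_*}$. The first vector in \eqref{comp} is orthogonal to $\ker N_0$, because $g^0(0)=(2,\dots,2)$. By \eqref{q}, therefore,
\begin{equation}\label{Eq}
Eq=q_*\psi_*\quad\text{with }q_*\in\R\setminus\{0\}.
\end{equation}

\medskip
\noindent{\bf Step 2. Proof of (a).}
Fix $C_1$ with $\varkappa(\theta)\le C_1|\theta|^2$, and put $\tau_0=(q_*^2/C_1)^{1/3}$. Write $\delta=\e^{2/3}$. Suppose that along a sequence $\e\to0$ we have
\[
\la_\e=\mu-\tau_\e\delta\in\Sp\A_\e^{\theta},\qquad\theta=\theta_\e,\qquad\tau_\e\to\tau>0 .
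\]
We must prove that $\tau\ge\tau_0$.

First, $|\theta|\le C\delta$. Otherwise $|\theta|/\delta\to\infty$ along a subsequence, and \eqref{far} gives $\dist(\la_\e,\Sp\B_\theta)=o(\delta)$. This is impossible, because the only point that $\Sp\B_\theta$ can have in $(\mu-\sqrt2,\mu)$ is $\mu-|g^{n_*}|\le\mu-c|\theta|$.

Take unit vectors $u$ with $\|(\A_\e^\theta-\la_\e)u\|\le\e^2$. Write $u=U_\theta^*z+s\phi_\theta+u_\perp$, where $z\in L^2(Y_\soft)$ and $u_\perp\in L^2(Y_\stiff)$ is orthogonal to $\phi_\theta$. Since $\|K_\theta u\|\le C\e^2$, we have $\|u_\perp\|\le C\e^2$. Projecting the equation onto $L^2(Y_\soft)$ and onto $\phi_\theta$ gives
\begin{align}
(\widetilde\B_\theta-\mu+\tau_\e\delta)z+s\,(q+O(\delta))&=O(\e^2),\label{e1}\\
\big(\e^{-2}\varkappa(\theta)+O(1)\big)s+(z,q)&=O(\delta).\label{e2}
\end{align}
The scalar product of \eqref{e1} with $\psi_*$, together with \eqref{Eq}, shows that $s=O(\delta)$. Then \eqref{e1} gives $(\B_0-\mu)z=O(\delta)$. Hence, along a subsequence, $z$ converges to a unit vector $z^*\in\ker N_0$, and
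\[
s/\delta\to s^*,\qquad\theta/\delta\to\eta,\qquad\varkappa(\theta)/\delta^2\to\kappa\in[0,C_1|\eta|^2].
\]
Apply $\delta^{-1}E$ to \eqref{e1} and pass to the limit there and in \eqref{e2}. Since $\e^2=\delta^3$, we get
\[
\tau z^*-EN'z^*+s^*q_*\psi_*=0,\qquad\kappa s^*+q_*(z^*,\psi_*)=0,
\]
where $N'$ is the derivative of $N_\theta$ at $\theta=0$ in the direction $\eta$.

For $n\ne n_*$, the vectors of $\ker N_0\cap\mathcal F_n$ vanish on $\mathcal V$, and $N'$ maps them to vectors supported on $\mathcal V$. Thus $EN'E=0$ on $\mathcal F_n$. As $\tau>0$, it follows that $z^*\in\mathcal F_{n_*}$. Write $z^*=(z_0,z')$ in the orthonormal coordinates of this space. The equations become
\[
\tau z_0+\tfrac12\eta\cdot z'+q_*s^*=0,\qquad\tau z'+\tfrac12\eta z_0=0,\qquad\kappa s^*+q_*z_0=0 .
\]
By the second equation $z_0\ne0$. Eliminating $z'$ and $s^*$, we find $q_*^2\tau=\kappa(\tau^2-|\eta|^2/4)$. Both factors on the right must be positive, so
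\[
q_*^2\tau\le C_1|\eta|^2\big(\tau^2-\tfrac14|\eta|^2\big)\le C_1\tau^4 .
\]
This is the inequality $\tau\ge\tau_0$.

\medskip
\noindent{\bf Step 3. Proof of (b).}
Let $\la_-=\mu+2\sqrt d$. By Step 1, $\max\Sp\B_\theta=\mu+|g^0(\theta)|\le\la_--c|\theta|^2$. Moreover, $\la_-$ is a simple isolated eigenvalue of $\B_0$, with eigenvector $\psi_1=(\sqrt d,-1,\dots,-1)\in\mathcal F_0$. Since $\frac12(10^{d/2}+1)>\sqrt d$, \eqref{comp} shows that $(\one_\soft,\psi_1)\ne0$. Hence $\beta(\la)\to-\infty$ as $\la\downarrow\la_-$, and $\la_-$ is the left endpoint of a bounded gap of $\G$.

We use the notation of Section \ref{s43} for this gap. We have $R_\theta-r_-\ge G_\theta-r_-\ge c|\theta|^2$, which is at least $c\e$ for $|\theta|\ge\e^{1/2}$. For $|\theta|\le\e^{1/2}$ we have $(X_\theta\phi_\theta,\phi_\theta)\le C/\e$, so the Cauchy--Schwarz inequality gives $X_\theta^{-1}\ge c\e(\cdot,\phi_\theta)\phi_\theta$. By \eqref{block},
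\[
R_\theta-r_-\ge c\e\big[G_\theta-r_-+(\cdot,F_\theta\phi_\theta)F_\theta\phi_\theta\big]=c\e\big[G_0-r_-+\Pi+O(\e^{1/2})\big].
\]
The operator $G_0-r_-\ge0$ has the isolated simple eigenvalue zero, with eigenvector $\psi_1$, and
\[
(1+\la b_\la,\psi_1)=\frac{\la_-}{\la_--\la}\,(\one_\soft,\psi_1)\ne0 .
\]
Thus $G_0-r_-+\Pi$ is positive definite. It follows that $r_-^\e\ge r_-+c\e$, that is, $\la_-^\e\le\la_--c\e$.\qed

\subsection{Examples in a bounded domain}\label{s52}

Take one inclusion per cell, the ball $Q$ of radius $1/50$ at the centre of $Y$, and let $p=1$ outside $Y^\#_\stiff\times Y^\#_\stiff$. Then $m$ is a constant $m_0$, the inclusions do not interact, and $\Sp\B=\{m_0-2|Q|,m_0\}$. The function $\beta$ is rational and non-constant, so $\M$ is countable.

Let $S=(0,1)^d$. For $\e=1/N$ no inclusion is cut, and by Proposition \ref{equiv} the upper limit of $\Sp\A_{1/N}$ is countable. By \eqref{hull}, the upper limit over all $\e$ contains the interval $[m_0-2|Q|,m_0]$. Thus the Hausdorff limit does not exist. The exception in Theorem \ref{tC} is therefore necessary, and Theorem \ref{tB} does not extend to all Lipschitz domains.

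Now replace $p$ by a large constant on the pairs consisting of a stiff point and a point in a fixed half of $Q$, extended periodically. This leaves $T$ unchanged and $\beta$ rational, while $m$ takes two values as far apart as we wish. Every $\Sp\B^\Omega$ lies within $\|T\|$ of these two values. By Theorem \ref{tA}, formula \eqref{hull} then fails in every bounded Lipschitz domain.

\appendix
\section{Estimates for the stiff component}\label{app}

The following inequality is a form of \cite[Lemma A.5]{CPV}, which goes back to \cite{BCE}.

\begin{lemma}\label{poinc}
Let $D=Y^\#_\stiff\cap[-1,1]^d$. There are $C,R>0$ such that for all $U\in L^2_{\rm loc}(\R^d)$
\[
\iint_{D\times D}|U(x)-U(y)|^2dx\,dy\le C\int_{[-R,R]^d}\int_{\R^d}a(x-y)\Lambda_0(x,y)|U(x)-U(y)|^2dy\,dx .
\]
\end{lemma}

\begin{proof}
For sets $E,E'$ of finite positive measure, let $\rho(E,E')^2$ be the mean of $|U(x)-U(y)|^2$ over $E\times E'$. By Minkowski's inequality, $\rho$ satisfies the triangle inequality. Cover $D$ by finitely many sets $E_\eta=Y^\#_\stiff\cap B_{r_0}(\eta)$ with $\eta\in D$, and join each pair of centres by a chain as in Assumption \ref{as2}. If $\eta,\eta'$ are consecutive points of a chain, then $|x-y|<2r_0+r_1\le r_a$ on $E_\eta\times E_{\eta'}$, so $a\Lambda_0\ge c_a\alpha_1$ there. Summation along the chains proves the lemma.
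\end{proof}

\begin{lemma}\label{stiff}
The function $\varkappa$ is continuous, and $c|\theta|^2\le\varkappa(\theta)\le C|\theta|^2$ on $Y^*$. There are $\theta_0\in(0,1)$ and $g_0>0$ with the following properties for $|\theta|\le\theta_0$. The number $\varkappa(\theta)\le g_0/2$ is a simple eigenvalue of $K_\theta$ on $L^2(Y_\stiff)$, and the rest of the spectrum lies in $[g_0,\infty)$. A normalised eigenvector $\phi_\theta$ can be chosen with $\|\phi_\theta-\phi_0\|\le C|\theta|$. Only the upper bound $\varkappa(\theta)\le C|\theta|^2$ requires the second moment of $a$; the other assertions need only the first.
\end{lemma}

\begin{proof}
Let $u\in L^2(Y_\stiff)$ and $U(x)=\rme^{\rmi\theta\cdot x}u(x)$. By periodicity, the right-hand side in Lemma \ref{poinc} is at most $C(K_\theta u,u)$. The set $D$ contains $Y_\stiff$ and $Y_\stiff-e_j$. Comparing $U$ with its mean over $D$, we obtain
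\[
|1-\rme^{-\rmi\theta_j}|^2\|u\|^2=\int_{Y_\stiff}|U(x)-U(x-e_j)|^2dx\le C(K_\theta u,u).
\]
This proves the lower bound. The upper bound follows by testing with $\phi_0$, since $(K_\theta\phi_0,\phi_0)\le C\int a(\xi)|\rme^{\rmi\theta\cdot\xi}-1|^2d\xi$.

For $\theta=0$, Lemma \ref{poinc} shows that $K_0\ge c>0$ on the orthogonal complement of $\phi_0$ in $L^2(Y_\stiff)$, while $K_0\phi_0=0$. Finally, $\|K_\theta-K_{\theta'}\|\le2\alpha_2|\theta-\theta'|\int a(\xi)|\xi|\,d\xi$. Hence $\varkappa$ is continuous, and the Riesz projection associated with this eigenvalue is Lipschitz near $\theta=0$. We take for $\phi_\theta$ the normalised projection of $\phi_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} G. Allaire, C. Conca, Bloch wave homogenization and spectral asymptotic analysis, {\it J. Math. Pures Appl.} {\bf 77} (1998), 153--208.

\bibitem{BCE} A. Braides, V. Chiad\`o Piat, L. D'Elia, An extension theorem from connected sets and homogenization of non-local functionals, {\it Nonlinear Anal.} {\bf 208} (2021), 112316.

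\bibitem{CZ} C. Castro, E. Zuazua, Une remarque sur l'analyse asymptotique spectrale en homog\'en\'eisation, {\it C. R. Acad. Sci. Paris S\'er. I} {\bf 322} (1996), 1043--1047.

\bibitem{CPV} M. Cherdantsev, A. Piatnitski, I. Vel\v{c}i\'c, Homogenisation and spectral convergence of high-contrast convolution type operators, arXiv:2507.02638 (2025).

\bibitem{CKVZ} K. Cherednichenko, A. V. Kiselev, I. Vel\v{c}i\'c, J. \v{Z}ubrini\'c, Effective behaviour of critical-contrast PDEs: micro-resonances, frequency conversion, and time dispersive properties. II, {\it Comm. Math. Phys.} {\bf 406} (2025), Paper No. 72.

\bibitem{CDGTW} E. Cherkaev, B. Davies, S. Guenneau, C. Thalhammer, N. Wellander, High-frequency spectral asymptotics and homogenization for quasiperiodic operators, arXiv:2607.03064 (2026).

\bibitem{CKS} S. Cooper, I. V. Kamotski, V. P. Smyshlyaev, Quantitative multiscale operator-type approximations for asymptotically degenerating spectral problems, arXiv:2307.13151.

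\bibitem{GK} I. C. Gohberg, M. G. Krein, {\it Theory and Applications of Volterra Operators in Hilbert Space}, American Mathematical Society, 1970.

\bibitem{GGV} C. G\'omez Araya, D. Gontier, H. Van Den Bosch, Edge states for tight-binding operators with soft walls, arXiv:2403.02462 (2024).

\bibitem{Go} D. Gontier, Spectral properties of periodic systems cut at an angle, {\it C. R. Math.} {\bf 359} (2021), 949--958.

\bibitem{HK} R. Hempel, M. Kohlmann, Spectral properties of grain boundaries at small angles of rotation, {\it J. Spectr. Theory} {\bf 1} (2011), 197--219.

\bibitem{Li} E. H. Lieb, Two theorems on the Hubbard model, {\it Phys. Rev. Lett.} {\bf 62} (1989), 1201--1204.

\bibitem{PSSZ} A. Piatnitski, V. Sloushch, T. Suslina, E. Zhizhina, On operator estimates in homogenization of nonlocal operators of convolution type, {\it J. Differential Equations} {\bf 352} (2023), 153--188.

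\bibitem{PZ} A. Piatnitski, E. Zhizhina, Periodic homogenization of nonlocal operators with a convolution-type kernel, {\it SIAM J. Math. Anal.} {\bf 49} (2017), 64--81.

\bibitem{RRS} V. Rabinovich, S. Roch, B. Silbermann, {\it Limit Operators and Their Applications in Operator Theory}, Birkh\"auser, 2004.

\bibitem{Zh} V. V. Zhikov, On an extension of the method of two-scale convergence and its applications, {\it Sb. Math.} {\bf 191} (2000), 973--1014.

\end{thebibliography}
\end{document}
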